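\documentclass[11pt, reqno]{amsart}
\usepackage{epigraph,enumerate,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathcal U}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Orthogonality to a geometrically trivial differential equation of order one is a definable condition in families, by work of Hrushovski and Itai. In order two this fails for the Painlev\'e equations. We prove that it holds for every $\omega$-categorical autonomous equation of order two, for generic polynomial vector fields in every dimension, and for the equation of the $j$-function. The first case rests on the birational classification of foliations. We obtain $\omega$-stable differential fields in which these equations have no new solution.
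\end{abstract}

\title[Foliations and definable orthogonality]{Poles of derivations, foliations and the definability of orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

\epigraph{``The least misleading example of a totally transcendental theory is the theory of differentially closed fields of characteristic 0.''}{--- \textup{Gerald Sacks}, Saturated Model Theory}

Deciding whether one algebraic differential equation can be transformed into another is difficult because the degree of the transformation is not given in advance. For instance, the equation $y'=ay$, with $a$ constant, has a nonzero solution algebraic over $\C(e^t)$ exactly when $a\in\Q$, and no algebraic condition on $a$ expresses this.

In model theory, the existence of such a transformation is called \emph{nonorthogonality}. Hrushovski and Itai \cite{HI} studied the following problem: \emph{for which strongly minimal sets $X$ is nonorthogonality to $X$ a definable condition in families of equations?} They obtained a positive answer for geometrically trivial equations of order one; see also the account in \cite{FN}. From it they constructed superstable differential fields that are not differentially closed, whose existence had been left open in \cite{PS}.

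Their theorem does not extend to all trivial equations. Freitag and Nagloo \cite{FN} showed that B\"acklund transformations make it false in order two, even for $\omega$-categorical sets. We know of no earlier positive result in order greater than one. The purpose of this article is to solve the problem for three classes of higher order equations. Precise definitions are given in Section~\ref{prelim}.

\begin{THM}\label{main}
Orthogonality to $X$ is definable in each of the following cases.
\begin{enumerate}[$($i$)$]
\item $X$ is an $\omega$-categorical strongly minimal set of order two defined over the constants.
\item $X$ is the set of solutions of $y'=v(y)$, where $v$ is a polynomial vector field of degree $r\geq2$ on $\A^n$, $n\geq2$, whose coefficients are algebraically independent constants.
\item $X$ is the set of solutions of the third order equation of the $j$-function.
\end{enumerate}
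\end{THM}

In (i), the hypothesis on the field of definition cannot be removed (Example~\ref{painleve}). Case (ii) covers every order $n\geq 2$. Case (iii) shows that $\omega$-categoricity is not necessary: Hecke correspondences of arbitrarily large degree do not obstruct definability.

The construction of \cite{HI} then gives new differential fields.

\begin{THM}\label{fields}
Let $\Sigma$ be a collection of sets as in Theorem~\ref{main}, with finitely many members of each order, defined over a countable algebraically closed differential field $k_0$. The theory of algebraically closed differential fields $K\supset k_0$ with $X(K)=X(k_0)$ for all $X\in\Sigma$ has a model completion. This completion is complete, eliminates quantifiers and is $\omega$-stable.
\end{THM}

Thus there is an $\omega$-stable differential field that satisfies Blum's axioms in orders at most two, but in which the equation of the $j$-function has no solution. For every $n$, there are also continuum many $\omega$-stable theories of differential fields, over a suitable $k_0$, that satisfy Blum's axioms in orders less than $n$.

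Theorem~\ref{main}-(i) is deduced from a criterion that holds in any order and over any base. An $\omega$-categorical set has a \emph{reduced field} $F_X$, obtained by identifying interalgebraic solutions. Its \emph{polar ring} $\calR(F_X)$ consists of the functions whose poles are bounded by a multiple of the poles of the derivation (see \S\ref{polar}).

\begin{THM}\label{criterion}
Let $X$ be an $\omega$-categorical strongly minimal set defined over $k_0$. If $\calR(F_X)\neq k_0$, then orthogonality to $X$ is definable.
\end{THM}

Bounding the degree of a solution by comparing poles is classical in order one; see \cite{Er}. In higher order one must also produce a suitable function, and control the ramification of solutions that are only algebraic over the given field. For the first task we use the classification of foliated surfaces \cite{Br,BrPisa,Mc}. That classification is applied to derivations in \cite[\S3]{CMP}, where Kodaira dimensions $0$ and $-\infty$ are likewise ruled out in turn.

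We do not classify all sets with definable orthogonality. In particular, $\omega$-categoricity is a hypothesis in Theorem~\ref{main}-(i), and we prove no converse to Theorem~\ref{criterion}.

\section{Preliminaries on differential function fields}\label{prelim}

\subsection{First definitions}
Fields have characteristic zero and carry one derivation, written $\delta$ or $'$. Let $\U$ be a large saturated differentially closed field. We fix a countable algebraically closed differential subfield $k_0$. The letter $k$ denotes an algebraically closed differential field with $k_0\subset k\subset\U$. We refer to \cite{Pi} for stability theory.

Let $X$ be a strongly minimal set of finite order $n$ defined over $k_0$. A point $y$ of $X$ in an extension of $k$ is a \emph{new solution} over $k$ if it is not a $k$-point. Then $k\gen y$ has transcendence degree $n$ over $k$, and so has $k\gen z$ for every $z\in k\gen y^{\alg}\setminus k$. The \emph{class} of $y$ is the set of new solutions in $k_0\gen y^{\alg}$. It is countable.

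All our sets $X$ are \emph{geometrically trivial}: new solutions over $k$ in distinct classes are independent over $k$. Such sets are orthogonal to the constants. The set $X$ is \emph{$\omega$-categorical} if it has finitely many points in $k_0\gen y^{\alg}$. In differentially closed fields this implies geometric triviality.

\subsection{Presentations}
A \emph{differential function field} over $k$ is a differential extension $K$ that is finitely generated as a field. A \emph{presentation of complexity at most $d$} consists of:
\begin{itemize}
\item at most $d$ polynomials of degree at most $d$, in at most $d$ variables $x_i$, generating the prime ideal of a variety $V$ over $k$;
\item polynomials $s_i$ of degree at most $d$ such that $\delta x_i=s_i$ extends the derivation of $k$ to $k[V]$.
\end{itemize}
It presents the field $K=k(V)$, and every differential function field has a presentation. We identify a presentation with its tuple $b$ of coefficients. In bounded degree, primality, ideal membership and dimension are constructible conditions \cite{DS}. Hence presentations of complexity at most $d$ form a definable set.

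\subsection{Orthogonality}
We say that $K/k$ is \emph{nonorthogonal} to $X$ if $K^{\alg}$ contains a new solution. The following standard lemma shows that this is the usual nonorthogonality between $X$ and the generic type of the equation $x'=s(x)$ on $V$.

\begin{lem}\label{descent}
For $k\subset k'$, the field $k(V)/k$ is nonorthogonal to $X$ if and only if $k'(V)/k'$ is.
\end{lem}
\begin{proof}
The direct implication is clear. For the converse we may enlarge $k'$ to a saturated model of cardinality greater than $|k|$. By triviality, the new solutions in $k'(V)^{\alg}$ lie in finitely many classes, so they form a countable set. Every differential automorphism of $k'/k$ extends to $k'(V)^{\alg}$, fixing $k(V)$, and permutes this set.

Let $f\in k'(V)$ be a coefficient of the minimal polynomial of a coordinate of a new solution. Then $f$ has a countable orbit, and so has each generator of the field of definition of its graph. Elements of $k'\setminus k$ have uncountable orbits, so $f\in k(V)$. The solution therefore lies in $k(V)^{\alg}$.
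\end{proof}

\emph{Orthogonality to $X$ is definable} if, for every $d$, there is a formula $\varphi_d$ over $k_0$ with the following property: a presentation $b$ of complexity at most $d$, over any $k$, defines a field nonorthogonal to $X$ if and only if $\U\models\varphi_d(b)$.

\subsection{Divisorial valuations}\label{val}
A valuation $w:K^*\twoheadrightarrow\Z$, trivial on $k$, is \emph{divisorial} if its residue field has transcendence degree over $k$ one less than that of $K$. Let $\pi(w)$ and $\rho(w)$ be the least nonnegative integers such that
\[
w(\delta f)\geq-\pi(w)\quad (f\in\calO_w),\qquad
w(\delta f/f)\geq-\rho(w)\quad (f\in K^*).
\]
Thus $\pi(w)$ is the pole order of the derivation, and $\pi\leq\rho\leq\pi+1$. We call $w$ \emph{transverse} if $\pi(w)=0$ and $\rho(w)=1$. This means that $\delta$ preserves $\calO_w$ and sends a uniformizer to a unit.

Extensions of $w$ to $K^{\alg}$ take values in $\Q$ and are still denoted $w$. We use two facts.
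\begin{enumerate}[(V1)]
\item The inequality $w(\delta f/f)\geq-\rho(w)$ holds for all nonzero $f\in K^{\alg}$. Indeed, after completion, a finite extension is obtained from an unramified one by extracting a root of a uniformizer.
\item Let $F\subset K^{\alg}$ be a finitely generated extension of $k$, or of $k_0$. Then $w|_F$ is trivial or is a multiple of a divisorial valuation of $F$ over that field. This follows from Abhyankar's inequality. In the second case, first descend $K$ and $w$ to a finitely generated extension of $k_0$.
\end{enumerate}

\subsection{Puiseux expansions}\label{puiseux}
Let $w$ be transverse and let $L$ be an algebraic closure of its residue field. The Taylor map $f\mapsto\sum_i\overline{\delta^if}\,t^i/i!$ embeds $(K,\delta)$ in $(L((t)),d/dt)$ and transforms $w$ into the order in $t$. Each extension of $w$ to $K^{\alg}$ comes from a differential embedding in $\bigcup_eL((t^{1/e}))$.

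\begin{lem}\label{coeff}
Let $F$ be a differential subfield of $L((t^{1/e}))$ on which the order is nontrivial. The coefficients of all elements of $F$ are algebraic over the residue field of $F$.
\end{lem}
\begin{proof}
Taking the closure does not change the residue field, so assume $F$ complete. If $f\in F$ has order $\nu\neq0$, then $\theta=\nu f/f'$ has leading term $t$. For $g\in F$ of order $\mu>-1$, the element $g-(\theta g)'/(\mu+1)$ has order greater than $\mu$. Iterating, $g$ has a primitive of positive order in $F$. Taking $g=1$, we get $t\in F$.

Now let $f\in F$ have leading term $at^\nu$. Then $a^e$ is the residue of $f^e/t^{e\nu}\in F$. Replacing $f$ by $tf'-\nu f$ removes this term and multiplies the other coefficients by nonzero rationals. The lemma follows by induction.
\end{proof}

\subsection{Reduced field and polar ring}\label{polar}
Suppose $X$ is $\omega$-categorical. Let $\hat y$ be a canonical parameter for the finite class of a new solution $y$, and set $F_X=k_0\gen{\hat y}$. This is a differential function field of transcendence degree $n$. By triviality, \emph{distinct realizations of the type of $\hat y$, each generic over $k$, are independent over $k$.} In particular, $F_X$ has no nontrivial differential automorphism over $k_0$.

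The \emph{polar ring} of a differential function field $F/k_0$ is
\[
\calR(F)=\bigcup_{m\geq0}\{\psi\in F:\ w(\psi)\geq-m\,\pi(w)\text{ for every divisorial }w\}.
\]

\subsection{Foliations}\label{fol}
A nonzero rational vector field $\delta$ on a smooth projective surface $S$ defines a foliation $\F$. Its cotangent bundle is $\calO_S(\Theta)$, where $\Theta$ is the divisor of poles of $\delta$ minus its divisor of zeroes. Suppose $\delta$ has no rational first integral. We use the following results, due to Seidenberg, Miyaoka, McQuillan and Brunella; see \cite[Ch.~1, 2, 5, 7--9]{Br} and \cite{BrPisa,Mc}. They hold over $k_0$ by the Lefschetz principle.
\begin{enumerate}[(F1)]
\item After a birational modification, $\F$ is reduced and relatively minimal. On any further blow-up, the divisor attached to $\delta$ is then at least the pull-back of $\Theta$.
\item There is a Zariski decomposition $\Theta=\bM+\bN$ with $\bM$ nef. The nonzero coefficients of $\bN$ are not integers.
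\item The Kodaira dimension $\kappa(\F)=\kappa(\Theta)$ equals the numerical dimension of $\bM$, unless $\F$ is a Hilbert modular foliation. In that case $\kappa(\F)=-\infty$, $\bM^2=0$ and $\bM\not\equiv0$.
\end{enumerate}
In the Hilbert modular case, $\pi_1(S)$ is a quotient of an irreducible lattice of $\mathrm{PSL}_2(\mathbb R)^2$. Such a lattice has finite abelianization \cite{Ma}, so $h^1(S,\calO_S)=0$.

\section{Proof of Theorem~C}

\subsection{Bounded elements}
Call $z\in K^{\alg}$ \emph{$m$-bounded} if, for every divisorial valuation $w$ of $K$ and every extension of it,
\[
w(z)\geq-m\rho(w),\qquad\text{and}\qquad w(z)\geq0\ \text{ when $w$ is transverse.}
\]
The $m$-bounded elements of $K$ form a $k$-vector space $B_m(K)$.

\begin{lem}\label{degree}
There is $c=c(d,m)$ with the following property. If $K=k(V)$ has a presentation of complexity at most $d$, then all elements of $B_m(K)$ are quotients of polynomials of degree at most $c$, with a common denominator. In particular, $\dim_kB_m(K)$ is bounded in terms of $d$ and $m$.
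\end{lem}
\begin{proof}
Let $\widetilde V$ be the normalization of the projective closure of $V$, and let $f\in B_m(K)$. A derivation of a Noetherian domain containing $\Q$ preserves its integral closure \cite{Se}. So a prime divisor of $\widetilde V$ lying over $V$ has $\pi=0$. It is either transverse or has $\rho=0$, and in both cases $f$ is regular along it.

In the chart with coordinates $u=1/x_1$ and $x_i/x_1$, the derivation $u^{d-1}\delta$ preserves the coordinate ring. A prime divisor $w$ at infinity in this chart thus has $\pi(w)\leq(d-1)w(u)$, and hence $\rho(w)\leq d\,w(u)$. The other charts are similar, so $f$ is a section of $\calO_{\widetilde V}(md)$.

It follows that $x_0^{md}f$ is integral over the homogeneous coordinate ring, where $x_0$ is the homogenizing variable. Choose a Noether normalization $k[\ell_0,\dots,\ell_s]$ of that ring by linear forms, and a linear form $\ell$ that is a primitive element. Its minimal polynomial $\Phi$ is homogeneous of degree $\deg V\leq d^d$. Multiplication by $\Phi'(\ell)$ sends the integral closure into $k[\ell_0,\dots,\ell_s,\ell]$. Dehomogenizing gives the lemma with $c=md+d^d$.
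\end{proof}

\subsection{From bounds to formulas}
Let $y$ be a new solution over $k_0$. Fix $z_0\in k_0\gen y^{\alg}\setminus k_0$, and let $h$ be its minimal differential polynomial over $k_0$, which has order $n$. An element $z$ of an extension of $k$ is a \emph{generic zero} of $h$ if $h(z)=0$ and $z,\dots,z^{(n-1)}$ are algebraically independent over $k$. Such an element has the type of $z_0$ over $k_0$, so it is interalgebraic with a new solution over $k$.

\begin{pro}\label{hub}
Suppose that for every $d$ there is $D$ with the following property: whenever $K/k$ has complexity at most $d$ and is nonorthogonal to $X$, there is a $D$-bounded generic zero $z\in K^{\alg}$ of $h$ with $[K(z):K]\leq D$. Then orthogonality to $X$ is definable.
\end{pro}
\begin{proof}
The coefficients of the minimal polynomial of such a $z$ lie in $B_{D^2}(K)$. Put $c=c(d,D^2)$. Let $\varphi_d(b)$ assert the existence of $N\leq D$ and of polynomials $G,G_1,\dots,G_N$ of degree at most $c$, with $G\neq0$ on $V$, such that
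\[
T^N+\frac{G_1}{G}T^{N-1}+\dots+\frac{G_N}{G}
\]
is irreducible over the function field of $V$ and its root $z$ is a generic zero of $h$.

This is a first-order condition. Indeed, $z',\dots,z^{(n)}$ are rational functions of $(x,z)$ of bounded degree. Their coefficients are differential polynomials in $b$ and in the coefficients of $G$ and the $G_i$. What remains are conditions of irreducibility, ideal membership and dimension in bounded degree.

If $K$ is nonorthogonal to $X$, Lemma~\ref{degree} provides witnesses for $\varphi_d(b)$ in $k$. Conversely, witnesses in $\U$ make $k'(V)$ nonorthogonal to $X$ for some $k'\supset k$, and Lemma~\ref{descent} applies.
\end{proof}

\subsection{Control of ramification}
We now prove Theorem~\ref{criterion}. Choose $\psi\in\calR(F_X)\setminus k_0$, with constant $m$ as in \S\ref{polar}, and take $z_0=\psi$.

Let $K/k$ be nonorthogonal to $X$ and of complexity at most $d$. Then $K^{\alg}$ contains a realization $a$ of the type of $\hat y$ that is generic over $k$. Its conjugates over $K$ are independent over $k$, so there are at most $d$ of them. The generic zero $z=\psi(a)$ therefore has degree at most $d$ over $K$. We show that it is $m$-bounded.

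Let $w$ be a divisorial valuation of $K$, extended to $K^{\alg}$. Let $w'=ew$ be the corresponding normalized valuation of $K(a)$. By (V2), its restriction to $k_0\gen a\simeq F_X$ is trivial or equals $e_0w_0$ with $w_0$ divisorial. In the second case $\calO_{w_0}\subset\calO_{w'}$ gives $\pi(w')\geq e_0\pi(w_0)$. In both cases,
\begin{equation}\label{pole}
w'(z)\geq-m\,\pi(w').
\end{equation}
By (V1) we have $\pi(w')\leq e\rho(w)$, whence $w(z)\geq-m\rho(w)$.

Suppose now that $w$ is transverse, and expand $a$ in Puiseux series as in \S\ref{puiseux}. We claim that only integral exponents occur. Otherwise, some substitution $t^{1/e}\mapsto\zeta t^{1/e}$, with $\zeta^e=1$, sends $a$ to a conjugate $\tilde a\neq a$ over $K$. The field $E=k\gen{a,\tilde a}$ then has transcendence degree $2n$ over $k$.

Since a nonintegral exponent occurs, some derivative of a coordinate of $a$ has a pole. So $w$ is nontrivial on $k\gen a$, whose residue field has transcendence degree at most $n-1$ over $k$. The coefficients of $\tilde a$ are those of $a$ multiplied by roots of unity. By Lemma~\ref{coeff}, the residue field of $E$ also has transcendence degree at most $n-1$. But (V2) says that this degree is $2n-1$, a contradiction.

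Thus $K(a)\subset L((t))$, so that $\pi(w')=0$, and \eqref{pole} gives $w(z)\geq0$. Proposition~\ref{hub} completes the proof.\qed

\begin{rem}
In order one, $\calR(F_X)=k_0$ means that the derivation has no pole on the smooth projective model of $F_X$. This forces nonorthogonality to the constants \cite{Bu}. Trivial sets of order one are $\omega$-categorical, by a theorem of Hrushovski extended in \cite{FM}. So Theorem~\ref{criterion} recovers the order one case.
\end{rem}

\section{Proof of Theorem~A-(i)}

Here $k_0$ consists of constants, and $F_X$ is the function field of a surface with a rational vector field $\delta$. There is no rational first integral, because every element of $F_X\setminus k_0$ has order two. Choose a model $S$ as in (F1). By Theorem~\ref{criterion}, it suffices to prove that $\calR(F_X)\neq k_0$.

Take a sequence of blow-ups $\sigma:Y\to S$ such that
\[
\sigma^*\Theta=P-Z,
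\]
with $P$ and $Z$ effective and with disjoint supports. Let $w$ be a divisorial valuation. By (F1) and disjointness,
\[
\pi(w)\geq\max\{0,\,w(P)-w(Z)\}=w(P).
\]
Hence $H^0(Y,\calO_Y(mP))\subset\calR(F_X)$ for every $m$, and we are done if $\kappa(P)\geq1$.

Assume instead that $\kappa(P)=0$. Then $\kappa(\F)\leq0$. We keep the notation $\bM,\bN$ for the pull-backs to $Y$, so that
\begin{equation}\label{zar}
P=\bM+\bN+Z.
\end{equation}

\subsection{The case $\kappa(\F)=0$}
By (F3), $\bM$ is numerically trivial. Some multiple of it has a section, so it is $\Q$-linearly trivial. By \eqref{zar}, the effective divisors $P$ and $\bN+Z$ are $\Q$-linearly equivalent, and $\kappa(P)=0$ forces them to be equal.

Since $P$ and $Z$ are disjoint, $Z=0$, and so $\Theta=\bN$ on $S$. As $\Theta$ is integral, (F2) gives $\Theta=0$. Therefore $\delta$ is a regular vector field on $S$. Its centralizer in the algebraic group $\mathrm{Aut}^0(S)$ has $\delta$ in its Lie algebra, so it is infinite. This is impossible, since $F_X$ has no nontrivial differential automorphism.

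\subsection{The case $\kappa(\F)=-\infty$}
Now $\F$ is a Hilbert modular foliation, and $\bM^2=\bM\cdot\bN=0$. If $\bM\cdot Z>0$, then $\bM+\varepsilon Z$ has positive square for small $\varepsilon>0$. It is then big, and so is $P$ by \eqref{zar}, contrary to our assumption.

Thus $\bM\cdot Z=0$, and $\bM\cdot P=0$ as well. Since $\bM$ is nef, it is orthogonal to every component of $P$, $Z$ and $\bN$. Write $\bM=P-Z-\bN$ as $\bM_+-\bM_-$, with both terms effective and without common component. We have $\bM_+\neq0$ because $\bM$ is nef and not numerically trivial. Moreover $\bM\cdot\bM_+=0$, so
\[
\bM_+^2=\bM_+\cdot\bM_-\geq0.
\]
By the Hodge index theorem, $\bM_+\equiv\lambda\bM$ for some rational $\lambda>0$. As $h^1(Y,\calO_Y)=0$, this is a $\Q$-linear equivalence. A multiple of $\bM$ is then effective, contradicting $\kappa(\F)=-\infty$.\qed

\begin{exa}\label{painleve}
Let $\alpha$ be a transcendental constant and let $X$ be the set of solutions of $P_{II}(\alpha)$: $y''=2y^3+ty+\alpha$. It is strongly minimal and $\omega$-categorical \cite{NP}. For a transcendental constant $\beta$, the equation $P_{II}(\beta)$ is nonorthogonal to $X$ exactly when $\beta\in\pm\alpha+\Z$ \cite{FN}. The constants $\beta$ for which nonorthogonality holds thus form an infinite and coinfinite set, which is not definable. So Theorem~\ref{main}-(i) fails over $\C(t)$, and $\calR(F_X)=k_0$ in this example.
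\end{exa}

\section{Proof of Theorem~A-(ii)}

Let $k_0$ be the algebraic closure of the field generated by the coefficients of $v$. By a theorem of Jaoui \cite{Ja}, $X$ is strongly minimal and geometrically trivial. In particular, $v$ has no invariant hypersurface. The homogeneous part $u$ of degree $r$ of $v$ vanishes only at the origin, so $X(k_0)$, the zero set of $v$, is finite.

\begin{lem}\label{series}
Let $y$ be a solution of $y'=v(y)$ in $L((t^{1/e}))^n$, where $L\supset k_0$ is a field of constants. Then either $y\in L[[t]]^n$, or $y$ has a pole and all its coefficients lie in $k_0$.
\end{lem}
\begin{proof}
Suppose $y$ has no pole. A least nonintegral exponent $\mu$ in $y$ would give a term $t^{\mu-1}$ in $y'$ that is absent from $v(y)$. So $y\in L[[t]]^n$.

Suppose $y=ct^{-\nu}+\cdots$, with $\nu>0$ and $c\neq0$. Comparing leading terms gives $\nu=1/(r-1)$ and $u(c)=-\nu c$. For this $\nu$, the pairs $(u,c)$ with $c\neq0$ and $u(c)=-\nu c$ form an irreducible variety over $\Q$, of the same dimension as the space of all $u$. On this variety, the endomorphism induced by $Du(c)$ on the quotient by the line through $c$ has arbitrary eigenvalues. Since our $u$ is generic, there are finitely many vectors $c$, all defined over $k_0$, and none of these eigenvalues is rational. Euler's identity gives $Du(c)c=-(1+\nu)c$.

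For rational $\mu>0$, let $c_\mu$ be the coefficient of $t^{\mu-\nu}$ in $y$. The equation expresses $(\mu-\nu-Du(c))c_\mu$ as a polynomial over $k_0$ in the earlier coefficients. The matrix is invertible by the above, so $c_\mu\in k_0^n$ by induction.
\end{proof}

In the second alternative, the order is a nontrivial valuation of $k_0(y)$ with residue field $k_0$. For a new solution it is not divisorial, because $n\geq2$. By (V2) we obtain:
\begin{equation}\label{regular}
\text{\emph{at a transverse valuation, every new solution in $K^{\alg}$ is a power series.}}
\end{equation}

\begin{lem}
The classes of $X$ are finite.
\end{lem}
\begin{proof}
Let $y$ and $\tilde y$ lie in the same class. Every prime divisor of $\A^n$ defines a transverse valuation of $k_0(y)$. By \eqref{regular}, $\tilde y$ is integral, and $k_0(y,\tilde y)/k_0(y)$ is unramified, along all these divisors. Purity of the branch locus and simple connectedness of $\A^n$ give $\tilde y\in k_0[y]^n$. A similar step occurs in Nishioka's treatment of the first Painlev\'e equation \cite{Ni}.

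If $\tilde y$ has degree $e$ in $y$, then $\tilde y'$ has degree at most $e+r-1$, while $v(\tilde y)$ has degree $re$. Hence $e=1$, and the class of $y$ is an orbit of the algebraic group of affine automorphisms preserving $v$. If this group were infinite, it would contain a connected subgroup of dimension one. The invariants of that subgroup would form a differential subfield of transcendence degree $n-1$, contradicting strong minimality.
\end{proof}

Let $s$ be the size of a class. If $K$ has complexity at most $d$, a new solution $y\in K^{\alg}$ has at most $ds$ conjugates over $K$. Let $w$ be divisorial and suppose $\min_iw(y_i)=-\mu<0$. Since $u$ has no nontrivial zero, $\min_iw(v_i(y))=-r\mu$. By (V1) we get $(r-1)\mu\leq\rho(w)$. Together with \eqref{regular}, this shows that the coordinate $y_1$ is $1$-bounded. Proposition~\ref{hub} applies with $z=y_1$.\qed

\section{Proof of Theorem~A-(iii)}

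Here $k_0=\Q^{\alg}$, and $X$ is defined by $y'\neq0$ and
\begin{equation}\label{jeq}
\Big(\frac{y''}{y'}\Big)'-\frac12\Big(\frac{y''}{y'}\Big)^2+\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}\,y'^2=0.
\end{equation}
Freitag and Scanlon \cite{FS} proved that $X$ is strongly minimal and geometrically trivial. They also showed that the class of $y$ is its Hecke orbit, that is, the set of roots of the modular polynomials $\Phi_N(y,T)$. We shall apply Proposition~\ref{hub} to
\[
z=\frac{y'^6}{y^4(y-1728)^3}.
\]
As classes are infinite, the point is to find a solution of bounded degree over $K$.

\subsection{Poles}
\begin{lem}\label{jbound}
If $y\in K^{\alg}$ is a solution, then $z$ and $yz$ are $6$-bounded.
\end{lem}
\begin{proof}
We have
\[
z=\Big(\frac{y'}{y}\Big)^6\frac{y^2}{(y-1728)^3}=\Big(\frac{y'}{y-1728}\Big)^6\frac{(y-1728)^3}{y^4}.
\]
Use the first expression if $w(y-1728)\leq0$, and the second otherwise. By (V1), both $w(z)$ and $w(yz)$ are at least $-6\rho(w)$.

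Let $w$ be transverse, and let $c\in L\cup\{\infty\}$ be the value of $y$ at $t=0$. Let $\nu>0$ be the order of $y-c$, or of $1/y$ if $c=\infty$. The coefficient of $t^{-2}$ in \eqref{jeq} gives
\[
(1-\nu^2)+(1-\alpha^2)\nu^2=0,
\]
where $\alpha=1/3,\ 1/2,\ 0$ for $c=0,\ 1728,\ \infty$, and $\alpha=1$ otherwise. So $\alpha\nu=1$. It follows that $c\neq\infty$ and that $z$ has order zero.
\end{proof}

\subsection{Choice of a solution}
Let $K/k$ be nonorthogonal to $X$ and of complexity at most $d$. Fix a class of new solutions in $K^{\alg}$, and let $H$ be its stabilizer in $\mathrm{Gal}(K^{\alg}/K)$. There are at most $d$ classes, so the fixed field $K_1$ of $H$ has degree at most $d$ over $K$.

The class is an isogeny class of elliptic curves without complex multiplication. It is therefore the restricted product, over the primes $\ell$, of the vertex sets of the Bruhat--Tits trees of $\mathrm{PGL}_2(\Q_\ell)$. The relation $\Phi_N=0$ says that the distance in the $\ell$-th tree is $\mathrm{ord}_\ell N$, for all $\ell$. Hence $H$ acts on each tree by isometries.

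The orbits of $H$ on the class are finite. So $H$ fixes a vertex or an edge in each tree, and it fixes the coordinate of a given solution in almost all trees. Let $N$ be the product of the primes for which $H$ fixes no vertex, and let $s$ be their number. We obtain an $H$-stable set of $2^s$ solutions, the vertices of a cube.

Let $y,\tilde y$ be opposite vertices. Then $\xi=(y,\tilde y)$ is a generic point over $k$ of the modular curve $X_0(N)$. The group $H$ acts on $\xi$ through the Atkin--Lehner group $(\Z/2\Z)^s$. In particular,
\[
[K(y):K]\leq2^sd.
\]
By Lemma~\ref{jbound} and Proposition~\ref{hub}, it remains to bound $s$ in terms of $d$.

\subsection{Bounding the level}
Let $f$ be a modular form of weight $12$ for $\Gamma_0(N)$ with algebraic coefficients, and put
\[
z_f=(f/\Delta)(\xi)\,z.
\]
The tensor $\Delta(\tau)\,d\tau^6$ is a constant multiple of $dj^6/(j^4(j-1728)^3)$. So, up to a fixed constant, $z_f$ is the value of $f(\tau)\,d\tau^6$ on the tangent vector $\delta\xi$. The $k$-span $W$ of the elements $z_f$ is therefore stable under $H$, which acts through the Atkin--Lehner involutions.

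The form $f$ satisfies a monic equation whose $i$-th coefficient is a form of level one and weight $12i$. Such a form is a homogeneous polynomial of degree $i$ in $\Delta$ and $j\Delta$. By Lemma~\ref{jbound}, all elements of $W$ are $6$-bounded.

The dimension formula for modular forms gives $\dim_kW\geq\frac{11}{12}\prod_{\ell\mid N}(\ell+1)$. Some common eigenspace $W_0$ of $H$ thus satisfies
\[
\dim_kW_0\geq\frac{11}{12}\prod_{\ell\mid N}\frac{\ell+1}{2}\geq\frac{11}{12}\Big(\frac32\Big)^s.
\]
Fix a nonzero $g\in W_0$. The eigenvalues are $\pm1$, so $gW_0\subset K_1$, and the trace from $K_1$ to $K$ maps $gW_0$ into $B_{12}(K)$.

This trace is injective on $gW_0$. Indeed, a nonzero element of $gW_0$ is $y'^{12}$ times a nonzero element of $k(y)^{\alg}$, so it lies in $k\gen y^{\alg}\setminus k$. The other terms of its trace are algebraic over $k$ and solutions in other classes, and these are independent from $y$ over $k$. The sum cannot vanish.

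Therefore $\frac{11}{12}(3/2)^s\leq\dim_kB_{12}(K)$, and Lemma~\ref{degree} bounds $s$.\qed

\section{Proof of Theorem~B}

With Theorem~\ref{main} available, we follow the construction of \cite{HI}. For $X\in\Sigma$, the set $X(k_0)$ is finite, so the condition $X(K)=X(k_0)$ is first-order. Let $T_0$ be the theory in the statement.

A function field of complexity at most $d$ is orthogonal to every $X$ of order greater than $d$. Hence orthogonality to all members of $\Sigma$ is expressed by a single formula $\chi_d(b)$, which we take quantifier-free. Let $T$ consist of $T_0$ and the following axioms:
\begin{quote}
if $b$ is a presentation of complexity at most $d$ satisfying $\chi_d$, and $g$ is a polynomial that is nonzero on $V$, then there is $x\in V$ with $x'=s(x)$ and $g(x)\neq0$.
\end{quote}
If $k\models T_0$ and $\chi_d(b)$ holds, then $k(V)^{\alg}\models T_0$. A union of chains shows that every model of $T_0$ extends to a model of $T$.

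To eliminate quantifiers, take models $M,M'$ of $T$ with a common algebraically closed differential subfield $k$, and suppose $M'$ is $|k|^+$-saturated. Given $x\in M$, we must embed $k\gen x$ in $M'$ over $k$.

If $x$ is differentially algebraic over $k$, then $k\gen x$ is a function field. Its algebraic closure lies in $M$, so it contains no new solution. Any presentation therefore satisfies $\chi_d$, and the axioms and saturation give a generic point in $M'$.

Suppose $x$ is differentially transcendental. The equations $x^{(r)}=0$ are internal to the constants, hence orthogonal to $\Sigma$. So $M'$ contains their generic solutions over $k$ for all $r$. By saturation, it contains an element that is differentially transcendental over $k$.

Thus $T$ eliminates quantifiers and is the model completion of $T_0$. It is complete because $k_0$ is named. It is $\omega$-stable because there are countably many quantifier-free types over a countable differential field.\qed

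\medskip
If all members of $\Sigma$ have order at least $n$, every function field of transcendence degree less than $n$ is orthogonal to $\Sigma$. The models of $T$ then satisfy Blum's axioms in orders less than $n$. Now choose one generic vector field in each dimension at least $\max(n,2)$. The corresponding sets are pairwise orthogonal, since their orders differ. Distinct subcollections therefore give distinct theories, which proves the statements following Theorem~\ref{fields}.

In the second Painlev\'e equation, the polar ring is trivial and definability fails. This leaves the following question: \emph{for an $\omega$-categorical strongly minimal set $X$, does $\calR(F_X)=k_0$ always imply that orthogonality to $X$ is not definable?}

\end{document}
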